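\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\def\Proof{{\smallskip\noindent{\em Proof. }}}
\def\endProof{{\hfill$\Box$\medskip}}

\begin{document}

\title{Global existence versus blow up\\ for many interacting species:\\ the copositivity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider parabolic-elliptic drift-diffusion systems in $\R^d$, $d\ge3$, with any number
of species, arbitrary diffusivities and a symmetric interaction matrix. We prove that all
nonnegative radial solutions are global if and only if this matrix is copositive. In that case,
data of any size with the critical decay $|x|^{-2}$ lead to solutions bounded by
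$C(t+|x|^2)^{-1}$. In particular, radial solutions of the three-dimensional
Poisson--Nernst--Planck system never blow up, whatever the valences and the diffusivities,
in the whole space or in a ball with blocking boundary conditions.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
\begin{equation}
\label{syst}
\partial_t u_j=D_j\bigl(\Delta u_j-\nabla\cdot(u_jb_j)\bigr),\qquad
b_j=\sum_{k=1}^m a_{jk}\,\nabla E_d*u_k,\qquad j=1,\dots,m,
\end{equation}
with $u(0)=u_0$, for a vector $u=(u_1,\dots,u_m)$ of nonnegative densities on $\R^d$, $d\ge3$.
The diffusivities $D_j$ are positive constants and $E_d$ is the Newtonian kernel,
$\Delta E_d=\delta_0$. The matrix $A=(a_{jk})$ describes the interaction: the species $k$ repels
the species $j$ if $a_{jk}>0$, and attracts it if $a_{jk}<0$.

For $m=1$, the value $a_{11}=-1$ gives the model of gravitating particles, or of chemotaxis, and
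$a_{11}=1$ gives the Debye system. Our main example is the Poisson--Nernst--Planck system for ions
of valences $z_j\in\R$,
\begin{equation}
\label{PNP}
\partial_t u_j=D_j\nabla\cdot(\nabla u_j+z_ju_j\nabla\phi),\qquad
-\Delta\phi=\sum_{k=1}^m z_ku_k,
\end{equation}
which corresponds to $a_{jk}=z_jz_k$.

Biler and Brandolese \cite{BB} studied a class of systems containing \eqref{syst} with $D_j=1$.
They showed that, if $|u_0(x)|\le\eta(1+|x|)^{-2}$ and $\eta$ is small, then the solution is
global and is bounded by $C(1+t+|x|^2)^{-1}$. Large gravitating solutions blow up, whereas those
of the Debye system do not. This leaves the question of which interactions allow a collapse.

In the plane much is known, see \cite{BHN}, \cite{CL}, \cite{CI} for \eqref{PNP}, and \cite{HT}
for several chemotactic species. For $d\ge3$ both the mass and the free energy are supercritical,
and the answer is not known even for \eqref{PNP}. Large solutions of \eqref{PNP} are global for two
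species, and for several species having the same $D_j$ and the same $|z_j|$, see \cite{CIL1},
\cite{Lee}. For general $D_j$ and $z_j$ one has weak solutions \cite{BFPR}, solutions close to
equilibrium \cite{CIL2}, and small solutions, see e.g.\ \cite{AG}. We refer to \cite{CIL3} for a
discussion of this open problem.

The usual tools fail from three species on. An $L^p$ estimate calls for an inequality
$\sum_j w_ju_j^p(Au)_j\ge0$ with weights $w_j>0$, and for $z=(1,-1,-1)$ this is false for every
$p>1$. The comparison principle for radial mass functions, on which the scalar theory rests
(see e.g.\ \cite{BKP}), is lost as well.

Our purpose is to give a complete answer for radial solutions and symmetric interactions.
Recall that a symmetric matrix $A$ is \emph{copositive} if
\[
v\cdot Av\ge0\qquad\hbox{for all }v\in[0,\infty)^m .
\]
The global existence result reads as follows (Section \ref{sec global} contains a sharper
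statement, which allows nonsymmetric matrices and bounded measurable coefficients).

\begin{theorem}
\label{th1 intro}
Let $d\ge3$, let $D_1,\dots,D_m>0$, and let $A$ be symmetric and copositive. Assume that $u_0$ is
radial and nonnegative and that, for some $\eta>0$, however large,
\[
|u_0(x)|\le\frac{\eta}{1+|x|^2}.
\]
Then the solution of \eqref{syst} is global and there is a constant $C$ such that
\begin{equation}
\label{decay intro}
|u(x,t)|\le\frac{C}{1+t+|x|^2},\qquad x\in\R^d,\ t\ge0.
\end{equation}
\end{theorem}

Since $v\cdot Av=(z\cdot v)^2$ for \eqref{PNP}, the theorem applies to every electrolyte. We will
also treat \eqref{PNP} in a ball, with blocking conditions for the ions and a Dirichlet condition
for the potential. Further consequences are global solutions with singular data of any size
bounded by $\eta|x|^{-2}$, and open sets of large nonradial data with global solutions.

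The hypothesis on $A$ cannot be weakened.

\begin{theorem}
\label{th2 intro}
Let $d\ge3$, let $D_1,\dots,D_m>0$, and let $A$ be symmetric and not copositive. Then there are
radial nonnegative data $u_0\in C_c^\infty(\R^d)$, of arbitrarily small mass, such that the
solution of \eqref{syst} blows up in finite time.
\end{theorem}

Thus the dichotomy depends neither on the dimension nor on the diffusivities. It is not decided
by the spectrum of $A$: a copositive matrix can have negative eigenvalues, and recognizing
copositivity is a co-NP-complete problem \cite{MK}.

The proof of Theorem \ref{th1 intro} rests on a monotonicity formula that is subcritical.
When the sum $\sum_j u_j/D_j$ is tested against a convex decreasing function of $|x|^2$, the whole
nonlinearity has a favorable sign. We construct a function of this kind which is a supersolution
of all the $m$ heat equations at once, and which concentrates at a rate strictly higher than that
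of the Newtonian kernel.

Each ingredient has a precedent. Gaussian weights, with an integration by parts in the radial mass
function, were used to prove blow up for one species in \cite{BZ}. Reducing a system with unequal
diffusivities to a single inequality is classical for reaction-diffusion equations, see \cite{PS},
\cite{FMT}. Our weight is an explicit barrier in the spirit of Krylov and Safonov \cite{KS},
related to the self-similar solutions of \cite{AT}. Theorem \ref{th2 intro} is the easier half; it
adapts the free energy and moment argument known for one species, see \cite{CCE}.

We stress that we do not settle the regularity of \eqref{PNP} for arbitrary nonradial data.
Remark \ref{rem nonradial} displays the term that we cannot control in that case.

\paragraph{Notations.}
We put $n=d-2$, $D_-=\min_j D_j$, $D_+=\max_j D_j$ and $|u|=\sum_j|u_j|$. Inequalities between
vectors are meant componentwise, and $\sigma_d$ is the area of the unit sphere. The space
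$L^\infty_2$ has the norm $\|f\|=\hbox{ess\,sup}\,(1+|x|^2)|f(x)|$. Integrals with no indicated domain
are over $\R^d$. The letters $C$ and $c$ stand for positive constants that may change at each
occurrence.

\section{Global existence for the general model}
\label{sec global}

In this section the coefficients $a_{jk}$ are bounded measurable radial functions of $x$, and
$\|a\|=\max_{j,k}\|a_{jk}\|_{L^\infty}$. We assume that there are numbers $w_j>0$ and a constant
symmetric copositive matrix $Q=(q_{jk})$ such that
\begin{equation}
\label{H}
w_j\,a_{jk}(x)\ge q_{jk}\qquad\hbox{for a.e.\ $x$ and all $j,k$.}
\end{equation}
In Theorem \ref{th1 intro} one takes $w_j=1$ and $Q=A$. Condition \eqref{H} also holds if
$a_{jk}=\alpha_j\beta_k$ with $\alpha_j\beta_j>0$, so the Einstein relation in \eqref{PNP} is not
needed.

By a solution we mean a solution of the integral equation
\begin{equation}
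\label{IE}
u_j(t)=e^{tD_j\Delta}u_{0,j}-D_j\int_0^t\nabla\cdot e^{(t-s)D_j\Delta}(u_jb_j)(s)\,ds .
\end{equation}
We recall the local theory, see \cite[Lemma 2.1 and Remark 2.1]{BB}. For $d\ge3$ one has
$|\nabla E_d*f|\le C\|f\|(1+|x|)^{-1}$. So the bilinear term of \eqref{IE} has norm $O(\sqrt T)$ on
$L^\infty((0,T);L^\infty_2)$ for $T\le1$. Hence every $u_0\in L^\infty_2$ has a unique maximal
solution $u\in L^\infty_{\rm loc}([0,T^*);L^\infty_2)$. It is continuous for $t>0$, it depends
continuously on $u_0$, and $\|u(t)\|\to\infty$ as $t\to T^*$ if $T^*<\infty$. For constant
coefficients it is smooth for $t>0$.

Radial symmetry is preserved, by uniqueness. So is nonnegativity. Indeed, $u_j$ solves a linear
equation with the bounded drift $b_j$. One can mollify this drift, apply the maximum principle,
and pass to the limit in the Neumann series of \eqref{IE}.

\begin{theorem}
\label{th1}
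Let $d\ge3$ and assume \eqref{H}. There are $\eps\in(0,1/2)$, depending only on $d$ and $D_+/D_-$,
and $C$, depending only on $d$, $D_\pm$ and $\max w_j/\min w_j$, with the following property.
If $u_0\in L^\infty_2$ is radial and nonnegative, and $\eta=\|u_0\|$, then $T^*=\infty$ and, for all
$t\ge0$,
\begin{align}
\int_{|x|\le r}|u(x,t)|\,dx&\le C\eta\,r^{d-2}\Bigl(\frac{r^2}{1+t+r^2}\Bigr)^{\eps},\qquad r>0,
\label{conc}\\
|u(x,t)|&\le\frac{C\eta\,(1+\|a\|\eta)^{d/(2\eps)}}{1+t+|x|^2},\qquad x\in\R^d.
\label{decay}
\end{align}
\end{theorem}

The constants do not depend on the number of species. Estimate \eqref{conc} does not involve
$\|a\|$ either: for an electrolyte, it is uniform with respect to the Debye length.

The proof uses three lemmas. The first one is the only place where \eqref{H} enters.

\begin{lemma}
\label{lem sign}
Let $u\in L^\infty_2$ be radial and nonnegative. Let $\chi(x)=X(|x|^2)$, where $X$ is convex and
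nonincreasing on $[0,\infty)$, $X'$ is Lipschitz, and $|X'(\xi)|\le C(1+\xi)^{-n-1}$. Then
\[
\sum_{j=1}^m w_j\int u_j\,b_j\cdot\nabla\chi\,dx\le0 .
\]
\end{lemma}

\Proof
Put $r=|x|$ and $M_k(r)=\int_0^r u_k(\rho)\rho^{d-1}\,d\rho$. By Gauss' theorem,
\begin{equation}
\label{gauss}
\nabla E_d*u_k(x)=M_k(r)\,\frac{x}{r^{d}} .
\end{equation}
The function $h(r)=-X'(r^2)\,r^{2-d}$ is nonnegative and nonincreasing, being a product of two
such functions. Since $h$, $M_j'$ and $M_k$ are nonnegative and $Q$ is symmetric,
\begin{align*}
\sum_j w_j\int u_jb_j\cdot\nabla\chi\,dx
&=-2\sigma_d\int_0^\infty h\sum_{j,k}w_ja_{jk}M_j'M_k\,dr\\
&\le-\sigma_d\int_0^\infty h\,(M\cdot QM)'\,dr
=\sigma_d\int_0^\infty h'\;M\cdot QM\,dr .
\end{align*}
There are no boundary terms, because $M=O(r^d)$ near $0$, while $M=O(r^n)$ and $h=O(r^{-3n-2})$
at infinity. Finally $h'\le0$, and $M\cdot QM\ge0$ because $M(r)\in[0,\infty)^m$.
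\endProof

Next we construct the weight. The gain over the scaling is the exponent $\eps$.

\begin{lemma}
\label{lem barrier}
There are $\eps\in(0,1/2)$, depending only on $d$ and $D_+/D_-$, and a function $X$ as in
Lemma \ref{lem sign}, such that
\begin{equation}
\label{size X}
c(1+\xi)^{-n}\le X(\xi)\le C(1+\xi)^{-n},\qquad \xi|X'(\xi)|\le nX(\xi),
\end{equation}
and such that $\chi(x,s)=s^{-n/2-\eps}X(|x|^2/s)$ satisfies
\begin{equation}
\label{super}
\partial_s\chi\ge D\,\Delta\chi\quad\hbox{a.e.\ in }\R^d\times(0,\infty),
\quad\hbox{for every }D\in[D_-,D_+].
\end{equation}
\end{lemma}

\Proof
Define
\[
R=8dD_+,\qquad \theta=\frac{2dD_-}{R},\qquad \kappa=\frac R4\,\theta^{d/2},\qquad
\eps=\frac n8\Bigl(\frac\kappa R\Bigr)^{n/2},\qquad \gamma=\frac n2+\eps .
\]
Then $\theta\le1/4$, $\kappa/R\le1/32$, $\eps<1/2$ and $\gamma\le5n/8$. Put
\[
p=\kappa+\xi,\qquad Y=\Bigl(\frac Rp\Bigr)^{n/2},\qquad
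X=F(Y),\qquad
F(Y)=\begin{cases}Y^2/2,&Y\le1,\\ Y-1/2,&Y\ge1.\end{cases}
\]
The function $F$ is convex and increasing with a Lipschitz derivative, and $Y$ is convex and
decreasing in $\xi$. So $X$ is convex and decreasing. The bounds on $X$ and $X'$ hold because $Y$ is
comparable to $(1+\xi)^{-n/2}$ and $YF'(Y)\le2F(Y)$.

Write $\zeta=x/\sqrt s$ and $\xi=|\zeta|^2$. Inequality \eqref{super} means that
\[
{\cal E}\equiv\gamma X+\xi X'+D\Delta_\zeta X\le0 .
\]
We have
\[
\xi Y'=-\frac n2\Bigl(1-\frac\kappa p\Bigr)Y,\qquad
\Delta_\zeta Y=-\frac{dn\kappa}{p^2}\,Y,\qquad
|\nabla_\zeta Y|^2=\frac{n^2\xi}{p^2}\,Y^2 .
\]
If $p>R$, then $X=Y^2/2$, and
\[
{\cal E}\le Y^2\Bigl(\frac\gamma2-\frac n2+\frac{n\kappa}{2R}+\frac{D_+n^2}{R}\Bigr)
\le nY^2\Bigl(\frac5{16}-\frac12+\frac1{64}+\frac18\Bigr)<0 .
\]
If $p<R$, then $X=Y-1/2$, and
\[
{\cal E}=\eps Y-\frac\gamma2+\frac{n\kappa Y}{2p}\Bigl(1-\frac{2dD}{p}\Bigr).
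\]
Here $\eps Y\le\eps(R/\kappa)^{n/2}=n/8$ and $\gamma/2\ge n/4$. The last term is nonpositive for
$p\le2dD_-=\theta R$. For $p>\theta R$ it is at most
\[
\frac n2\,\frac\kappa R\Bigl(\frac Rp\Bigr)^{d/2}\le\frac n2\,\frac\kappa R\,\theta^{-d/2}=\frac n8 .
\]
So ${\cal E}\le0$ in all cases. As $X$ is $C^1$ at $p=R$, the Laplacian has no singular part there.
\endProof

Combining the two lemmas, we control the concentration of mass by the quantity
\[
\omega(s)=s^{-n/2}\int\Bigl(1+\frac{|y|^2}{s}\Bigr)^{-n}|u_0(y)|\,dy,\qquad s>0 .
\]

\begin{lemma}
\label{lem conc}
Under the assumptions of Theorem \ref{th1}, for $0\le t<T^*$ and $r>0$,
\begin{equation}
\label{conc omega}
\int_{|x|\le r}|u(x,t)|\,dx\le C\,r^{d-2}\Bigl(\frac{r^2}{r^2+t}\Bigr)^\eps\omega(r^2+t).
\end{equation}
Moreover $\omega(s)\le C\eta\min(1,s^\eps)$, and \eqref{conc} holds for $t<T^*$.
\end{lemma}

\Proof
For $0\le\tau\le t$ let $\psi(x,\tau)=\chi(x,r^2+t-\tau)$ and
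\[
V(\tau)=\sum_j\frac{w_j}{D_j}\int\psi(x,\tau)\,u_j(x,\tau)\,dx .
\]
The functions $\psi$, $\partial_\tau\psi$, $\nabla\psi$ and $\nabla^2\psi$ are $O((1+|x|)^{-2n})$, and
$(1+|x|)^{-2n-2}$ is integrable because $d>2$. After truncation and mollification, $\psi$ is
therefore an admissible test function, and
\begin{equation}
\label{monotone}
V'=\sum_j\frac{w_j}{D_j}\int(\partial_\tau\psi+D_j\Delta\psi)\,u_j\,dx
+\sum_j w_j\int u_jb_j\cdot\nabla\psi\,dx\le0 .
\end{equation}
Indeed, the first sum is nonpositive by Lemma \ref{lem barrier} and the second one by
Lemma \ref{lem sign}. By \eqref{size X}, the inequality $V(t)\le V(0)$ gives
\[
r^{-n-2\eps}\int_{|x|\le r}|u(x,t)|\,dx\le C(r^2+t)^{-\eps}\,\omega(r^2+t),
\]
which is \eqref{conc omega}.

For $\beta=0$ and for $\beta=\eps$ we have $|u_0(y)|\le\eta|y|^{2\beta-2}$. Hence
\[
\omega(s)\le\sigma_d\,\eta\,s^\beta\int_0^\infty(1+\rho^2)^{-n}\rho^{n-1+2\beta}\,d\rho ,
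\]
and the integral converges since $2\beta<n$. Inserting this in \eqref{conc omega}, we get
\eqref{conc}.
\endProof

\noindent{\em Proof of Theorem \ref{th1}.}
By \eqref{gauss} and \eqref{conc}, the drifts satisfy
\begin{equation}
\label{drift}
|b_j(y,s)|\le C\|a\|\eta\,|y|^{2\eps-1}(1+s+|y|^2)^{-\eps}.
\end{equation}
Fix $T<T^*$. The number
\[
N=\sup_{y\in\R^d,\ 0<s\le T}(1+s+|y|^2)\,|u(y,s)|
\]
is finite, and we will bound it independently of $T$. Choose $c>0$ so that, with
$g_\sigma(x)=\sigma^{-d/2}e^{-c|x|^2/\sigma}$, the kernels of $e^{\sigma D_j\Delta}$ and
$\nabla e^{\sigma D_j\Delta}$ are bounded by $Cg_\sigma$ and $C\sigma^{-1/2}g_\sigma$ for all $j$.

Let $0<\delta\le1/4$, $x\in\R^d$ and $0<t\le T$. Put
\[
\ell^2=1+t+|x|^2,\qquad \tau=\min(t,\delta\ell^2).
\]
Writing \eqref{IE} from the time $t-\tau$ and using \eqref{drift}, we obtain
\[
|u(x,t)|\le C\,\bigl(g_\tau*|u(t-\tau)|\bigr)(x)+C\|a\|\eta N\,J,
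\]
where
\[
J=\int_{t-\tau}^t\!\int\frac{g_{t-s}(x-y)}{\sqrt{t-s}}\;
\frac{|y|^{2\eps-1}}{(1+s+|y|^2)^{1+\eps}}\,dy\,ds .
\]
We split $J=J_1+J_2$, where $J_1$ is the integral over the region $1+s+|y|^2\ge\ell^2/8$. Since
$g_\sigma*|\cdot|^{2\eps-1}\le C\sigma^{\eps-1/2}$,
\[
J_1\le C\ell^{-2-2\eps}\int_0^\tau\sigma^{\eps-1}\,d\sigma\le C\delta^\eps\ell^{-2}.
\]
In the complementary region $|y|\le\ell$. There, the inequality
\[
\ell^2\le\delta\ell^2+2(1+s+|y|^2)+2|x-y|^2
\]
forces $|x-y|\ge\ell/2$. So the first factor in the integrand is at most $C\ell^{-d-1}$. The second
one is at most $s^{-1/4}|y|^{-5/2}$. Thus
\[
J_2\le C\ell^{-d-1}\,\ell^{d-5/2}\,\tau^{3/4}\le C\delta^{3/4}\ell^{-2}.
\]

We turn to the linear term. If $\tau=t$, it equals $g_t*|u_0|(x)$, which is at most
$C\eta\ell^{-2}$ because $d\ge3$. Otherwise $\tau=\delta\ell^2$ and, as $|x|\le\ell$,
\[
g_\tau(x-y)\le C\delta^{-d/2}\ell^{-d}(1+|y|/\ell)^{-d}.
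\]
We then apply \eqref{conc omega} with $r=2^k\ell$, $k\ge0$, and sum over $k$. In both cases,
\begin{equation}
\label{key}
\ell^2|u(x,t)|\le C\ell^2\bigl(g_t*|u_0|\bigr)(x)+C\delta^{-d/2}\sup_{s\ge\ell^2}\omega(s)
+C\|a\|\eta\,\delta^\eps N .
\end{equation}
It follows that $N\le C\delta^{-d/2}\eta+C\|a\|\eta\delta^\eps N$. Take
$\delta=c(1+\|a\|\eta)^{-1/\eps}$ with $c$ so small that the last term is at most $N/2$. This proves
\eqref{decay} on $[0,T^*)$. Hence $\|u(t)\|$ stays bounded and $T^*=\infty$.
\endProof

The estimates are invariant under scaling and can be combined with the small data theory. This
yields two further classes of global solutions.

\begin{corollary}
\label{cor}
Assume \eqref{H}, and let $u_0$ be radial and nonnegative.
\begin{enumerate}
\item If $|u_0(x)|\le\eta|x|^{-2}$ for some $\eta>0$, then \eqref{IE} has a global nonnegative
solution such that $|u(x,t)|\le C(t+|x|^2)^{-1}$.
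\item If $u_0\in L^\infty_2$ and $|x|^2u_0(x)\to0$ as $|x|\to\infty$, then there is $\rho>0$ such that
every $v_0$ with $\|v_0-u_0\|<\rho$ has a global solution obeying \eqref{decay intro}. Here $v_0$
need not be radial or nonnegative.
\end{enumerate}
\end{corollary}

\Proof
1. The rescaling $u\mapsto\lambda^2u(\lambda x,\lambda^2t)$ preserves \eqref{H} and $\|a\|$. With
$\lambda=1/k$, it turns $u_0{\bf 1}_{|x|>1/k}$ into a datum of norm at most $2\eta$. By \eqref{decay}
and \eqref{gauss}, the solutions $u^{(k)}$ with the truncated data satisfy
\[
|u^{(k)}|\le C(t+|x|^2)^{-1},\qquad |b_j^{(k)}|\le C(t+|x|^2)^{-1/2},
\]
uniformly in $k$. By \eqref{IE}, they are equicontinuous on compact subsets of $\{t>0\}$. The
function $(s+|y|^2)^{-3/2}$ is locally integrable on $\R^d\times[0,\infty)$. So we can pass to the
limit in \eqref{IE} along a subsequence, by dominated convergence.

2. Now $\omega(s)\to0$ as $s\to\infty$. Also $\ell^2(g_t*|u_0|)(x)\to0$ as $t\to\infty$, uniformly in
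$x$. Both facts follow on writing $u_0$ as a compactly supported function plus a function of
small norm. In \eqref{key}, $N$ is bounded by \eqref{decay} and $\delta$ is arbitrary. Therefore
\[
\lim_{t\to\infty}\ \sup_x\,(1+t+|x|^2)|u(x,t)|=0 .
\]
Let $\eta_0$ be the smallness threshold of \cite[Theorem 1.1]{BB}, recalled in the introduction.
The proof of that theorem applies unchanged to the semigroups $e^{tD_j\Delta}$, and $\eta_0$ depends
on the coefficients $a_{jk}$ only through $\|a\|$. Fix $t_1$ for which the above supremum is less
than $\eta_0/2$. If $\rho$ is small, the solution $v$ exists up to $t_1$ and
$(1+t_1+|x|^2)|v(x,t_1)|<\eta_0$. After rescaling with $\lambda=\sqrt{1+t_1}$, the small data theorem
applies to $v(t_1)$.
\endProof

The same weight works in the classical boundary value problem of electrochemistry. Let $B$ be
the unit ball of $\R^d$, $d\ge3$, and let $f$ be a smooth radial function on $\overline B$ (the fixed
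charge). Consider
\begin{equation}
\label{ball}
\begin{aligned}
&\partial_tu_j=D_j\nabla\cdot(\nabla u_j+z_ju_j\nabla\phi),\qquad
-\Delta\phi=\textstyle\sum_kz_ku_k+f&&\hbox{in }B,\\
&\partial_\nu u_j+z_ju_j\partial_\nu\phi=0,\qquad \phi=0&&\hbox{on }\partial B.
\end{aligned}
\end{equation}
Smooth data have a local classical solution, which can be continued as long as it stays bounded,
cf.\ \cite{BHN}, \cite{CL}.

\begin{theorem}
\label{th ball}
For any $m$, any $D_j>0$ and any $z_j\in\R$, every nonnegative radial classical solution of
\eqref{ball} is global, and $\sup_{t\ge0}\|u(t)\|_{L^\infty(B)}<\infty$.
\end{theorem}

\Proof
Let $[0,T^*)$ be the maximal interval of existence, and fix $0<\tau_0\le1$ with $3\tau_0<T^*$.
It suffices to bound $u$ for $3\tau_0\le t<T^*$. The constants below may depend on $\tau_0$, on the
coefficients and on the conserved masses, but not on $t$.

The drift $b_j=-z_j\nabla\phi$ has the radial component
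\[
\beta_j(r,t)=z_j\,r^{1-d}\Bigl(z\cdot M(r,t)+\int_0^rf(\rho)\rho^{d-1}\,d\rho\Bigr),
\]
and the mass functions solve
\[
\partial_tM_j=D_j\Bigl(M_j''-\Bigl(\frac{d-1}r+\beta_j\Bigr)M_j'\Bigr),\qquad
0\le M_j(r,t)\le M_j(1,t)=M_j(1,0).
\]
The coefficients are bounded for $1/4\le r\le1$. The local $W^{2,1}_q$ estimates up to the
boundary \cite[Ch.~IV, \S10]{LSU}, with $q>3$, give a bound for $M_j'$. Hence $|u|\le C$ for
$1/2\le r\le1$ and $t\ge\tau_0$.

Let $t\ge2\tau_0$ and $0<r\le1$. Define $\psi$ and $V$ as in Lemma \ref{lem conc}, with $w_j=1$, with
integrals over $B$, and for $t-\tau_0\le\tau\le t$. There are three new terms in \eqref{monotone}.
The integration by parts of Lemma \ref{lem sign} produces
$-\sigma_dh(1)(z\cdot M(1))^2$, which is nonpositive. The fixed charge contributes at most
$C\int_B|x||\nabla\psi||u|\,dx\le CV$, by \eqref{size X}. The diffusion produces
$-\int_{\partial B}|u|\,\partial_\nu\psi$. This is bounded, because on $\partial B$ we have
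$|\nabla\chi|\le Cs^{n/2-\eps}\le C$ for $s\le2$.

Thus $V'\le C(1+V)$. Since $\psi(\cdot,t-\tau_0)\le C$, conservation of mass gives
$V(t-\tau_0)\le C$. So $V(t)\le C$, which implies
\[
\int_{|x|\le r}|u(x,t)|\,dx\le Cr^{d-2+2\eps},\qquad |b_j(x,t)|\le C|x|^{2\eps-1}.
\]
The drifts are therefore bounded in $L^q(B)$ for some $q>d$, uniformly for $t\ge2\tau_0$. We apply
the local maximum principle of Aronson and Serrin \cite{AS}. For such drifts, it bounds the
supremum of $u_j$ on a parabolic cylinder by its $L^2$ norm on a larger one and, after the usual
interpolation, by its $L^1$ norm. Hence $|u|\le C$ also for $|x|\le1/2$ and $t\ge3\tau_0$.
\endProof

\begin{remark}
\begin{rm}
If all the diffusivities are equal to $D$, the heat kernel itself can serve as a weight, and
\eqref{monotone} gives
\[
\sum_jw_ju_j(0,t)\le\Bigl(e^{tD\Delta}\sum_jw_ju_{0,j}\Bigr)(0).
\]
So at the center of symmetry a copositive interaction can only lower the total density.
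\end{rm}
\end{remark}

\begin{remark}
\label{rem nonradial}
\begin{rm}
For a nonradial solution of \eqref{PNP}, split $\nabla\phi$ into its radial part $\phi_r$ and its
tangential part $\nabla_{\rm tan}\phi$. For a radial weight $\chi$, an integration by parts shows that
$\sum_j\int u_jb_j\cdot\nabla\chi\,dx$ equals
\[
\frac12\int\Bigl(\frac{d-1}r\chi_r-\chi_{rr}\Bigr)\phi_r^2\,dx
+\frac12\int\Bigl(\chi_{rr}+\frac{d-3}r\chi_r\Bigr)|\nabla_{\rm tan}\phi|^2\,dx .
\]
For our weight the first integral is nonpositive. The coefficient in the second one is positive
where $\chi$ behaves like $r^{2-d}$. We do not know how to control this term for large data.
\end{rm}
\end{remark}

\section{Blow up for noncopositive interactions}
\label{sec blow}

Here $A$ is a constant symmetric matrix, and no symmetry of the data is required. For
$u\ge0$ put $\Gamma=-E_d>0$ and
\begin{gather*}
{\cal M}=\int|u|\,dx,\qquad I=\sum_j\frac1{D_j}\int|x|^2u_j\,dx,\\
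W=\sum_{j,k}a_{jk}\int u_j\,(\Gamma*u_k)\,dx,\qquad
{\cal F}=\sum_j\int u_j\log u_j\,dx+\frac W2 .
\end{gather*}

\begin{theorem}
\label{th2}
Let $u_0\in C_c^\infty(\R^d)$ be nonnegative and satisfy
\begin{equation}
\label{criterion}
K\equiv d\,{\cal M}+(d-2)\bigl({\cal F}(0)+D_+I(0)+m\pi^{d/2}\bigr)<0 .
\end{equation}
Then $T^*\le I(0)/(2|K|)$ and $\limsup_{t\to T^*}\|u(t)\|_{L^\infty}=\infty$. If $A$ is not copositive,
then \eqref{criterion} holds for some radial data of arbitrarily small mass.
\end{theorem}

\Proof
On compact subintervals of $[0,T^*)$ the drifts are bounded. By \eqref{IE}, Gronwall's lemma and
parabolic regularity, $u$ is smooth there and decays faster than any power of $|x|$, together with
its derivatives. In particular, ${\cal M}$ is constant.

We first check that ${\cal F}(t)\le{\cal F}(0)$. Let ${\cal F}_\delta$ be obtained from ${\cal F}$ on
replacing $u_j\log u_j$ with $(u_j+\delta)\log(u_j+\delta)-\delta\log\delta$. By the symmetry of $A$,
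\[
{\cal F}_\delta'=-\sum_jD_j\int\Bigl(\frac{|\nabla u_j-u_jb_j|^2}{u_j+\delta}
+\frac{\delta}{u_j+\delta}\bigl(u_j|b_j|^2-b_j\cdot\nabla u_j\bigr)\Bigr)dx .
\]
So ${\cal F}_\delta'\le\sum_jD_j\int\delta(u_j+\delta)^{-1}|b_j||\nabla u_j|\,dx$. We integrate in time
and let $\delta\to0$. The right hand side tends to zero by dominated convergence, since
$\nabla u_j=0$ wherever $u_j=0$.

The inequality $u_j\log u_j+|x|^2u_j\ge-e^{-|x|^2}$ now gives
\[
W(t)\le2\bigl({\cal F}(0)+D_+I(t)+m\pi^{d/2}\bigr).
\]
On the other hand, symmetrizing and using $x\cdot\nabla E_d=(d-2)\Gamma$, we find
\[
I'=2d\,{\cal M}+(d-2)W\le2K+2(d-2)D_+\bigl(I-I(0)\bigr).
\]
As $K<0$, it follows that $I(t)\le I(0)-2|K|t$. Since $I\ge0$, this bounds $T^*$. If $u$ were bounded
on $[0,T^*)$, conservation of mass would make the drifts bounded. Then $\|u(t)\|$ would stay
bounded by Gronwall's lemma, which is impossible.

Finally, suppose that $v\cdot Av<0$ for some $v\in[0,\infty)^m$. We may take $|v|$ as small as we like.
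Let $\varphi\in C_c^\infty(\R^d)$ be a radial probability density and
$u_0(x)=\lambda^d\varphi(\lambda x)\,v$. Then ${\cal M}=|v|$, $I(0)=O(\lambda^{-2})$ and
\[
{\cal F}(0)=\frac{\lambda^{d-2}}2\,(v\cdot Av)\int\varphi\,(\Gamma*\varphi)\,dx+O(\log\lambda)
\qquad\hbox{as }\lambda\to\infty .
\]
Hence \eqref{criterion} holds for large $\lambda$. This also proves Theorem \ref{th2 intro}.
\endProof

\end{document}
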